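# Breakdown of correspondence in a kicked lattice: the sharp Ehrenfest time, and diffusion in an arbitrarily weak trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum and classical averages are compared for a particle in a driven lattice with a harmonic trap. For every coherent state they agree up to the time $\frac56\lambda^{-1}\ln(1/\hbar)$, where $\lambda$ bounds the classical stretching rate. The constant $5/6$ is optimal. In every sufficiently strongly kicked lattice, trapped or not, the momentum variance of a suitable coherent state acquires a discrepancy that does not vanish as $\hbar\to0$. This discrepancy survives decoherence of strength $D\le\hbar^{4/3}$. We also show that, in the limit of a wide cloud, almost every trap, however weak, makes the variance grow exactly at the classical diffusive rate.

---

Two times limit the classical description of a driven chaotic system. The first is the Ehrenfest time
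$$t_\hbar\simeq\frac{\gamma}{\lambda}\ln\frac1\hbar ,\tag{1}$$
after which the higher terms of the Moyal bracket compete with the Poisson bracket [1]. The second is the time $T_L\sim\hbar^{-2}$ at which dynamical localization stops diffusion in momentum. Karkuszewski, Zakrzewski and Zurek [2] studied both numerically. They found that the quantum and classical momentum variances separate at a logarithmic time, by an amount that seems to decrease slowly with $\hbar$. They also found that a weak trap suppresses localization but leaves the earlier discrepancy in place.

The value of $\gamma$ for averages has, to our knowledge, not been determined. Gaussian approximations to the state are controlled up to $\gamma=1/6$ [3], refined wave packet descriptions reach $1/2$ under additional assumptions [4], and the Egorov expansion of observables reaches $2/3$ [5]. A WKB argument suggests $7/6$ for the wave function [6]. On the torus, cat maps show revivals at logarithmic times for special values of $\hbar$ [7].

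The closest result is due to Hernández, Ranard and Riedel [8]. They squeeze a coherent state for a time $\frac16\ln(2/\hbar)$, apply a cubic potential, and reverse the squeezing for a time $\frac23\ln(2/\hbar)$. This gives a discrepancy of order one, which survives diffusion $D\lesssim\hbar^{4/3}/\ln(1/\hbar)$. Their Hamiltonian is not chaotic, and its switching times depend on $\hbar$. Our first goal is to prove that no coherent state can lose correspondence sooner. Our second is to prove that a fixed chaotic Hamiltonian carries out their three steps by itself, with no tuning of its parameters.

Less is known rigorously about localization [9]. It has been proved for weak kicks and typical parameters [10], and at all couplings for a nearest-neighbor version of the kicked rotor [11]. Delocalization in a trap has been studied heuristically and numerically [2,12]. Our third goal is an exact result on the effect of the trap.

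We consider
$$H=\frac{p^2}{2}+\frac{\omega^2x^2}{2}+\kappa(t)\cos(x-\phi(t)),\qquad 0\le\omega\le1 .\tag{2}$$
The model of [2] has $\kappa(t)=-\kappa$, $\phi=l\sin t$ and $a=\omega^2$. The *kicked lattice* has $\kappa(t)=\kappa\sum_n\delta(t-n)$ and $\phi=0$, and is observed just after the kicks. For it we set
$$c=\cos\omega,\qquad s=\frac{\sin\omega}{\omega},\qquad K=\kappa s .$$

A coherent state centered at $z_0=(x_0,p_0)$ has Wigner function $W_0=(\pi\hbar)^{-1}e^{-|z-z_0|^2/\hbar}$. The classical ensemble starts from the same density. Observables $f$ are Weyl ordered, and $\|f\|$ is the $C^N$ norm for a sufficiently large fixed $N$. Let $\lambda>0$ be any number for which the classical flow obeys $\|D\Phi_{t,t'}\|\le Ce^{\lambda|t-t'|}$ everywhere. Constants never depend on $\hbar$ or $z_0$.

**Theorem 1.** *Let $0<\epsilon<1/6$ and $0\le t\le(\frac56-2\epsilon)\lambda^{-1}\ln(1/\hbar)$. For either drive and every coherent state,*
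$$|\langle f\rangle_{\rm qm}-\langle f\rangle_{\rm cl}|\le C\hbar^{\epsilon}\|f\| .$$
*The quantum and classical values of $\langle p\rangle$ and of $\Delta^2=\langle p^2\rangle-\langle p\rangle^2$ differ by $O(\hbar^{\epsilon/2})$.*

**Theorem 2.** *There is an absolute constant $K_0$ with the following property. For every kicked lattice with $K\ge K_0$ and $0\le\omega\le1$ there is $\delta>0$ such that, for all small $\hbar$, some coherent state satisfies*
$$|\langle p\rangle_{\rm qm}-\langle p\rangle_{\rm cl}|\ge\delta,\qquad|\Delta^2_{\rm qm}-\Delta^2_{\rm cl}|\ge\delta$$
*after a number of kicks*
$$T\le\frac56\,\frac{\ln(1/\hbar)}{\ln(K/20)}+C .$$
*This remains true if a diffusion term $D\partial_p^2W$ or $D(\partial_x^2+\partial_p^2)W$, with $D\le\hbar^{4/3}$, is added to both evolutions.*

We will see that $\lambda=\ln(K+3)$ is admissible for the kicked lattice. Define $t_\hbar$ as the first time at which the variances of some coherent state differ by $\delta$ in the closed system. The two theorems give
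$$\frac{5/6}{\ln(K+3)}\le\liminf_{\hbar\to0}\frac{t_\hbar}{\ln(1/\hbar)}\le\limsup_{\hbar\to0}\frac{t_\hbar}{\ln(1/\hbar)}\le\frac{5/6}{\ln(K/20)} .\tag{3}$$
The ratio of the two bounds tends to one as $K\to\infty$, so $5/6$ cannot be increased in Theorem 1. Neither bound involves the trap except through $K$.

*Proof of Theorem 1.* We treat a kick as an auxiliary unit interval during which only the lattice acts. For (2), the Moyal evolution of an observable is the classical one plus the term
$$Qf=\kappa(t)\sin(x-\phi)\left[\frac{f(x,p+\hbar/2)-f(x,p-\hbar/2)}{\hbar}-\partial_pf\right].\tag{4}$$
For Wigner functions the term is $-Q$. By Taylor's formula, the bracket is $\hbar^2/24$ times an average of translates of $\partial_p^3f$.

The derivative $D^j\Phi$ solves the linearized equation with a source made of products of lower derivatives, of total order $j$. Induction therefore gives $\|D^j\Phi_{t,t'}\|\le C_je^{j\lambda|t-t'|}$.

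Fix $r=1$ or $r=\infty$. Say that a function has *size $A$ at scale $\ell\le1$* if $\|\partial^\alpha f\|_{L^r}\le C_\alpha A\ell^{-|\alpha|}$ for all orders needed. By the chain rule and conservation of area, classical transport for a time $u$ preserves the size and changes the scale to $\ell e^{-\lambda u}$. The operator $Q$ preserves the scale and multiplies the size by $\hbar^2\ell^{-3}$. Hence the term with $k$ insertions of $Q$ in the Duhamel expansion about the classical evolution has size
$$A\left[(1+t)\,\hbar^2\ell^{-3}e^{3\lambda t}\right]^k\quad\text{at scale }\ell e^{-\lambda t}.\tag{5}$$

The remainder at order $k$ is a time integral of quantum evolutions of such terms. Quantum evolution preserves operator and trace norms, and we use two standard bounds [13], valid for $\hbar\le1$:

- The operator with symbol $f$ has norm at most a constant times the supremum of finitely many derivatives of $f$.
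- The operator with Wigner function $W$ has trace norm at most $C\sum_{|\alpha|\le3}\|\partial^\alpha W\|_{L^1}$.

If $\hbar^2\ell^{-3}e^{3\lambda t}\le\hbar^{3\epsilon}$, these derivatives cost only a fixed power of $\hbar$. The remainder is then $O(\hbar)$ for large $k$. Taking $(r,\ell)=(\infty,1)$ and $(r,\ell)=(1,\hbar^{1/2})$ gives two statements, versions of those in [5] and [3].

**(a)** If $e^{\lambda t}\le\hbar^{-2/3+\epsilon}$, the evolved observable has symbol $f\circ\Phi+\tilde f$ with $\|\tilde f\|_\infty\le C\hbar^\epsilon\|f\|$, up to $O(\hbar\|f\|)$ in operator norm.

**(b)** If $e^{\lambda t}\le\hbar^{-1/6+\epsilon}$, the evolved coherent state has Wigner function $W_0\circ\Phi^{-1}+\tilde W$ with $\|\tilde W\|_{L^1}\le C\hbar^\epsilon$, up to $O(\hbar)$ in trace norm.

Now split the time interval. Evolve the state over the first part by (b), and the observable over the second by (a). Then
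$$\langle f\rangle_{\rm qm}=\int(W_0\circ\Phi^{-1}+\tilde W)(f\circ\Phi+\tilde f)\,dz+O(\hbar\|f\|)=\langle f\rangle_{\rm cl}+O(\hbar^\epsilon\|f\|).$$

For the moments of $p$ we need a tail bound. Let $p_t$ be the momentum on the orbit of $z_0$. The linear form $b_u=p\cos\omega(t-u)-\omega x\sin\omega(t-u)$ is conserved by the harmonic motion and equals $p$ at $u=t$. Classically it changes at a rate at most $|\kappa(u)|$. In the quantum case, conjugation by $e^{\pm b_u}$ shifts $x$ by an imaginary amount of modulus at most $\hbar$. So $\ln\|e^{\pm b_u}\psi_u\|$ grows at a rate at most $|\kappa(u)|\sinh(\hbar)/\hbar$. In both theories, therefore,
$$\langle e^{\pm2(p-p_t)}\rangle\le e^{C(1+t)} .\tag{6}$$
We may thus cut off $p-p_t$ and $(p-p_t)^2$ smoothly at $|p-p_t|\sim\ln^2(1/\hbar)$, with error $O(\hbar)$. The truncated observables have $\|f\|=O(\ln^4(1/\hbar))$, and the result follows. ∎

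To reach this limit we need an orbit that stretches a packet, folds it, and then magnifies the fold. In the kicked lattice $p_j=(x_{j+1}-cx_j)/s$, and
$$x_{j+1}+x_{j-1}=g(x_j),\qquad g(x)=2cx+K\sin x .\tag{7}$$
Since $|g'|\le K+2$, the choice $\lambda=\ln(K+3)$ is admissible.

Call the intervals $[k\frac\pi2+\frac1{10},(k+1)\frac\pi2-\frac1{10}]$, $k\in\mathbb Z$, *cells*, and put $L=K/20$. On the cells $|\sin x|$ and $|\cos x|$ exceed $0.099$, and $|g'|\ge L+1$ for large $K$.

**Lemma.** *For all large $K$, Eq. (7) has a solution with $\sin x_0\ge0.87$ and with $x_j$ in a cell for every $j\ne0$, such that*
$$v_{j+1}+v_{j-1}=g'(x_j)v_j\tag{8}$$
*has a solution with $v_0=1$ whose modulus decreases by a factor of at least $L$ at each step away from $j=0$.*

This is a tangency between stable and unstable directions. Duarte proved persistent tangencies for the standard map [14]. We adapt Newhouse's gap argument [15], on which that result rests, so as to include the trap.

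*Proof.* All $O(\cdot)$ constants in this proof are absolute. Put $J_0=[\frac\pi2-\frac12,\frac\pi2+\frac12]$. An *itinerary* is a sequence of cells $J_1,J_2,\dots$ with $J_1\subset[-K,K]$ and $J_{j-1}+J_{j+1}\subset g(J_j)$ for all $j\ge1$. A *word* is an initial segment of an itinerary, identified with the set of its continuations. Its *children* are its extensions by one cell. Their last cells are consecutive, and their number is of order $K$.

Fix an itinerary and $x_0=u\in J_0$. The map $x_j\mapsto(g|_{J_j})^{-1}(x_{j-1}+x_{j+1})$ is a contraction of $\prod_{j\ge1}J_j$. It therefore determines a half-orbit, smooth in $u$. We write $x_1=G(u)$ and identify the itinerary with $G$.

The sequence $v_j=\partial x_j/\partial u$ is a bounded solution of (8) for $j\ge1$. Because $|g'|\ge L+1$, the inequality $|v_{j+1}|>|v_j|$ would force exponential growth. Hence $|v_{j+1}|\le|v_j|$, and (8) gives $|v_j|\le|v_{j-1}|/L$.

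Equation (7) is reversible, so a second itinerary $\tilde G$ describes a past, with $x_{-1}=\tilde G(u)$. Define
$$M(G,\tilde G)=\max_{u\in J_0}\,[g(u)-G(u)-\tilde G(u)] .$$
The maximum is interior, since $g'$ is large and positive at the left end of $J_0$, and large and negative at the right end. If $M=0$, then at the maximum $g=G+\tilde G$ and $g'=G'+\tilde G'$. These are (7) and (8) at $j=0$. It therefore suffices to find a zero of $M$.

Take two itineraries sharing $J_1,\dots,J_{n-1}$, at the same $u$. The differences $d_j$ of their orbits obey $d_0=0$ and $d_{j+1}+d_{j-1}=\bar a_jd_j$ for $1\le j<n$, where $\bar a_j$ is an intermediate value of $g'$. Thus
$$d_1=\frac{d_n}{\rho_1\cdots\rho_{n-1}},\qquad\rho_1=\bar a_1,\quad\rho_j=\bar a_j-\frac1{\rho_{j-1}},\quad|\rho_j|\ge L .\tag{9}$$
The signs of the $\rho_j$ are fixed by the cells. So the graphs $G$ are ordered independently of $u$, and each word is an interval in this order.

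Now let $u$ range over $J_0$, and let the itineraries range over two adjacent children with last index $n$. Then $x_0$ and $x_n$ vary by $O(1)$. The inequality $|d_j|\le(|d_{j-1}|+|d_{j+1}|)/(L+1)$ and the maximum principle show that $x_j$ varies by $O(L^{-j}+L^{j-n})$. The product in (9) is consequently constant up to a factor $1+O(1/K)$.

Within one child, $x_n$ comes within $O(1/K)$ of both ends of $J_n$. Indeed, the extreme choices of $J_{n+1}$ bring $x_{n-1}+x_{n+1}$ within $O(1)$ of the ends of $g(J_n)$. Measured in $x_n$, each child therefore spans $\frac\pi2-\frac15+O(1/K)$. The gap between the two children is $\frac15+O(1/K)$, and the gaps between their own children are $O(1/K)$.

From now on measure widths and gaps by differences of $G$, minimizing over $u$ for widths and maximizing for gaps. By (9), for large $K$:

(∗) The gap between two adjacent children is smaller than the width of either, and larger than every gap between the children of either.

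A *block* $B$ is a union of at least two consecutive children of one word. A single word is regarded as the block of all its children. Let $w(B)$ be its width, $\Gamma(B)$ the largest gap between its members, and $B^-,B^+$ its lowest and highest itineraries. Call two blocks *linked* if
$$M(B^-,\tilde B^-)\ge0\ge M(B^+,\tilde B^+),\qquad\Gamma(B)\le w(\tilde B),\qquad\Gamma(\tilde B)\le w(B).$$
The set of all itineraries is linked to itself. Its extreme values of $G$ are $\pm K+O(1)$, while $\max_{J_0}g=K+O(1)$.

Given a linked pair with, say, $\Gamma(B)\ge\Gamma(\tilde B)$, cut $B$ at its largest gap into $B_1<B_2$. By (∗), $w(B_i)\ge\Gamma(B)\ge\Gamma(\tilde B)$ and $\Gamma(B_i)\le\Gamma(B)\le w(\tilde B)$. Moreover,
$$M(B_2^-,\tilde B^-)\ge M(B_1^+,\tilde B^+)+w(\tilde B)-\Gamma(B)\ge M(B_1^+,\tilde B^+).$$
If the last quantity is nonpositive, $B_1$ is linked to $\tilde B$. Otherwise $B_2$ is.

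Repeat this step. A block that is cut infinitely often reaches arbitrary depth, so its $\Gamma$ tends to zero by (9). Hence both blocks are cut infinitely often. They shrink to single itineraries, and at this pair $M=0$ by continuity. ∎

*Proof of Theorem 2.* Take $K_0$ large enough for the Lemma, for the estimates below, and for $\lambda=\ln(K+3)\le1.1\ln L$. Let $z_j$ be the orbit of the Lemma.

Let $w_j$ solve (8) with $w_0=0$ and $w_1=s$. For $|j|\ge1$, its modulus grows away from $j=0$ by a factor between $L$ and $K+3$ per step. The corresponding tangent vectors are $\mathbf v_j=(v_j,(v_{j+1}-cv_j)/s)$ and the analogous $\mathbf w_j$. The Wronskian gives $\mathbf v_j\wedge\mathbf w_j=1$. One of its two terms dominates the other by a factor $L^2$, so $|\mathbf v_j||\mathbf w_j|\asymp1$.

Choose positive integers $m,n_1,n$ with
$$|\mathbf w_{-m}|\asymp\hbar^{-1/6},\qquad|\mathbf w_{n_1}|\asymp\hbar^{-1/4},\qquad\frac{\sigma_0}{K+3}\le|\sigma|\le\sigma_0,\quad\sigma:=\hbar^{2/3}w_n .$$
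Here $\sigma_0$ is a small constant to be fixed at the end. Then $T=m+n$ obeys the stated bound, and
$$e^{\lambda(n-n_1)}\le C\hbar^{-11/24}.\tag{10}$$

Start at time $-m$ from the coherent state centered at $z_{-m}$. Write deviations from the orbit as
$$z-z_j=\hbar^{1/3}y\,\mathbf v_j+\hbar^{2/3}q\,\mathbf w_j ,\qquad[y,q]=i .$$
The variables $y,q$ are constant under the linearized dynamics. By the choice of $m$, the initial state is a centered pure Gaussian $\psi$ in $(y,q)$, with covariance bounded independently of $\hbar$.

We first pass through the fold. In the interaction picture of the linearized dynamics, kick $j$ acts exactly as $e^{-iA_j}$, where
$$A_j=\hbar^{-1}R_j(\hbar^{1/3}v_jy+\hbar^{2/3}w_jq),\qquad R_j(\xi)=\tfrac\kappa6\,\xi^3\sin x_j+O(\xi^4).$$
Here $R_j$ is the potential minus its quadratic Taylor polynomial at $x_j$.

For $-m<j\le n_1$ we have $|v_j|\le1$ and $\hbar^{1/3}|w_j|\le C\hbar^{1/12}$. Put $\beta_j=\frac\kappa6v_j^3\sin x_j$. Then $\|(A_j-\beta_jy^3)\chi\|\le C\hbar^{1/12}$ for $\chi$ in any bounded subset of Schwartz space, and in particular for $\chi=e^{-iby^3}\psi$ with $|b|\le\kappa$. Apply
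$$\|(e^{-iA}-e^{-iA'})\chi\|\le\sup_{0\le u\le1}\|(A-A')e^{-iuA'}\chi\|$$
to each of the $O(\ln(1/\hbar))$ kicks. The state at time $n_1$ is then
$$e^{-i\beta y^3}\psi+O(\hbar^{1/13}),\qquad\beta=\sum_{-m<j\le n_1}\beta_j,\qquad\frac{\kappa}{10}\le\beta\le\kappa .\tag{11}$$
The lower bound holds because the term $j=0$ dominates the sum.

Classically, $A_j$ generates the shear $(y,q)\mapsto(y+\partial_qA_j,\,q-\partial_yA_j)$. Initially $|y|+|q|\le\ln(1/\hbar)$, except with probability $O(\hbar)$. On this set the same Taylor expansion gives, by induction on $j$,
$$(y,q)\mapsto(y,\,q-3\beta y^2)+O(\hbar^{1/13}).\tag{12}$$

Next we evolve the observable. Define
$$\Psi(y,q)=f\circ\Phi_{n,n_1}\big(z_{n_1}+\hbar^{1/3}y\,\mathbf v_{n_1}+\hbar^{2/3}q\,\mathbf w_{n_1}\big).$$
By (10), $|\partial_y\Psi|\le C\hbar^{1/8}\|f\|$ and $|\partial_q\Psi|\le C\hbar^{-1/24}\|f\|$.

Replace the quantum state by the leading term of (11). Its Wigner function, and that function multiplied by $y$, have bounded $L^1$ norms. Statement (a) applies between $n_1$ and $n$, again by (10). For the classical average use (12), noting that $\frac1{13}-\frac1{24}>\frac1{30}$. In both theories we obtain
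$$\langle f\rangle=\int\Psi(0,q)\,\mu(dq)+O(\hbar^{1/30}\|f\|).\tag{13}$$
Here $\mu_{\rm qm}$ is the distribution of $q$ in the state $e^{-i\beta y^3}\psi$. The measure $\mu_{\rm cl}$ is the distribution of $q-3\beta y^2$ under the Wigner function of $\psi$. All moments of both measures are bounded uniformly in $\hbar$.

The operator $e^{i\beta y^3}e^{ikq}e^{-i\beta y^3}$ has Weyl symbol $\exp[ik(q-3\beta y^2)-i\beta k^3/4]$. The characteristic functions therefore satisfy
$$\hat\mu_{\rm qm}(k)=e^{-i\beta k^3/4}\,\hat\mu_{\rm cl}(k).\tag{14}$$
The first two moments agree, and the third moments differ by $3\beta/2$.

It remains to show that the last $n-n_1$ kicks transfer this difference to $p$. Start at $z_{n_1}+h\mathbf w_{n_1}$. Let $\xi_j$ be the deviation of the position, and let $P(\tau)$ be the deviation of the final momentum as a function of $\tau=hw_n$. In (13), $\tau=\sigma q$.

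Take $\tau$ complex with $|\tau|\le1$. Suppose inductively that $|\xi_j|\le2|hw_j|\le2L^{j-n}$. The ratios $\xi_{j+1}/\xi_j$ and $w_{j+1}/w_j$ start out equal at $j=n_1$. Both obey $\rho_j=g'(x_j)-1/\rho_{j-1}$, the former with an error $O(KL^{j-n})$. This recursion contracts differences by $O(L^{-2})$, so the two ratios agree up to a factor $1+O(L^{j-n})$, with absolute constants. Multiplying these factors closes the induction and gives $\xi_n=\tau(1+O(1/K))$ and $\xi_{n-1}=O(1/K)$. Hence
$$P(\tau)=\kappa[\sin(x_n+\xi_n)-\sin x_n]+\frac{c\xi_n-\xi_{n-1}}{s}=\kappa[\sin(x_n+\tau)-\sin x_n+O(1/K)] .$$
The point $x_n$ lies in a cell. By Cauchy's estimates, the first three derivatives $P_1,P_2,P_3$ of $P$ at zero all have modulus at least $\kappa/20$.

For real $|\tau|>1$, apply the same estimate up to the last index $j\ge n_1$ with $|hw_j|\le1$, or start from $n_1$ if there is none. Use the rate $\lambda\le1.1\ln L$ for the remaining steps. This gives $|P(\tau)|\le C|\tau|^{1.1}$. Thus, for all real $\tau$,
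$$P=P_1\tau+\tfrac12P_2\tau^2+\tfrac16P_3\tau^3+O(\tau^4),\qquad P^2=P_1^2\tau^2+P_1P_2\tau^3+O(\tau^4).$$

Apply (13) to the truncated powers of $p-p_n$. The cutoffs can be removed on the left by (6), and on the right by the moment bounds. With (14) we find
$$\begin{aligned}\langle p\rangle_{\rm qm}-\langle p\rangle_{\rm cl}&=\tfrac14\beta P_3\,\sigma^3+O(\sigma^4)+o(1),\\ \Delta^2_{\rm qm}-\Delta^2_{\rm cl}&=\tfrac32\beta P_1P_2\,\sigma^3+O(\sigma^4)+o(1),\end{aligned}\tag{15}$$
where $o(1)$ refers to $\hbar\to0$. The constants in $O(\sigma^4)$ do not depend on $\sigma_0$. Fixing $\sigma_0$ small proves the theorem for $D=0$.

Diffusion amounts, in both theories, to averaging over independent Gaussian displacements $\mathbf d_j$ of covariance $O(D)$, one per period. This is exact because the motion between kicks is linear. Outside an event of probability $O(\hbar)$, all $|\mathbf d_j|\le\hbar^{2/3}\ln(1/\hbar)$.

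For $j<n_1$, a displacement shifts $y$ by $\hbar^{-1/3}\mathbf d_j\wedge\mathbf w_j=O(\hbar^{1/12}\ln(1/\hbar))$, which is absorbed in the errors of (11) and (12). It also shifts $q$ by $\hbar^{-2/3}\mathbf v_j\wedge\mathbf d_j$. These shifts commute with the cubic phases. Their sum is a Gaussian variable of bounded variance, because $\sum|\mathbf v_j|^2<\infty$.

The later displacements change $\Psi$ by $O(\hbar^{1/5}\|f\|)$, by (10). Statement (a) holds for each realization of the noise, and (6) holds after averaging. Both measures in (13) are thus convolved with the same Gaussian. Equation (14) is unchanged, and (15) follows as before. ∎

The discrepancy, maximized over coherent states, therefore does not decrease with $\hbar$ at all. Theorem 2 also bears on the decoherence criterion quoted in [2], that the coherence length $l_c=\hbar\sqrt{\lambda/2D}$ be small. At $D=\hbar^{4/3}$ this length tends to zero, yet the variances disagree. The exponent $4/3$ was seen numerically in [16], shown to suffice for smooth Hamiltonians with phase-space diffusion in [17], and shown to be necessary for the protocol of [8]. Theorem 2 establishes its necessity in a fixed chaotic system, without the logarithmic loss.

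We now turn to localization. Take any state $\varrho$ with finite second moments, and translate it by a random distance $X$ with probability density $S^{-1}\nu(X/S)$. This describes a cloud of size $S$ with the momentum distribution of $\varrho$. After $n$ kicks, let $u_n=p+\omega X\sin\omega n$ be the momentum in excess of the harmonic motion of the point $(X,0)$. Put $b_n=p\cos\omega n-\omega x\sin\omega n$.

**Theorem 3.** *Let $\cos\omega$ be transcendental, which excludes only countably many traps. For all $\kappa\neq0$, $\hbar>0$ and $n$, the kicked lattice satisfies*
$$\lim_{S\to\infty}\langle e^{iku_n}\rangle=\langle e^{ikb_n}\rangle_\varrho\prod_{j=0}^{n-1}J_0\!\left(\frac{2\kappa}{\hbar}\sin\frac{\hbar k\cos\omega j}{2}\right),\tag{16}$$
*where $J_0$ is the Bessel function, and*
$$\lim_{S\to\infty}\langle u_n^2\rangle=\langle b_n^2\rangle_\varrho+\frac{\kappa^2}{2}\sum_{j=0}^{n-1}\cos^2\omega j=\frac{\kappa^2n}{4}+O(1).\tag{17}$$
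*The classical second moment is exactly the same. As $n\to\infty$, the limiting distribution of $u_n/\sqrt n$ becomes Gaussian with variance $\kappa^2/4$.*

*Proof.* In the frame that follows the harmonic motion of $(X,0)$, kick $j$ has the potential $\kappa\cos(x+\theta_j)$ with $\theta_j=X\cos\omega j$.

The numbers $\cos\omega j$ are Chebyshev polynomials in $\cos\omega$ of distinct degrees. Hence $\sum_jk_j\cos\omega j\ne0$ for every nonzero integer vector $(k_1,\dots,k_n)$. By the Riemann–Lebesgue lemma, the mean of $e^{i\sum k_j\theta_j}$ tends to zero as $S\to\infty$. The phases therefore converge in law to independent uniform angles.

Each kick is norm continuous in its phase. In the Heisenberg picture, $u_n$ is $b_n$ plus a bounded operator that is norm continuous in the phases. Both averages in the theorem thus converge to averages over independent angles.

A kick multiplies the Weyl symbol $e^{i(\alpha x+\zeta p)}$ by
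$$\exp\!\left[\frac{2i\kappa}{\hbar}\sin(x+\theta)\sin\frac{\hbar\zeta}{2}\right].$$
The mean of this factor over $\theta$ is the number $J_0(\frac{2\kappa}{\hbar}\sin\frac{\hbar\zeta}2)$. Harmonic motion maps such symbols to one another. Starting from $e^{ikp}$ and going back $j$ periods gives $\zeta=k\cos\omega j$, which proves (16).

Two derivatives at $k=0$ give (17). The classical factors are $J_0(\kappa k\cos\omega j)$, which have the same second derivatives. Finally, replace $k$ by $k/\sqrt n$ in (16). Since $\langle b_n^2\rangle_\varrho$ is bounded, the first factor tends to one, and the product tends to $e^{-\kappa^2k^2/8}$. ∎

Treating kick phases as random is a classical approximation [18], and incommensurate driving is known to destroy localization [19]. Here a static trap makes the approximation exact. At $\omega=0$ all the phases coincide, and the same cloud is the usual kicked rotor ensemble, which is expected to localize. For almost every $\omega>0$ it has no localization time. The Gaussian profile observed in [2] appears, and no relation between the trap period and $T_L$ is required.

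These results have limits that matter for experiments. Theorem 1 covers the modulated lattice of [2], but Theorems 2 and 3 are proved for kicks only. In Theorem 2 the constant $K_0$ is very large and has not been optimized. The packet's center there depends on $\hbar$, so (3) describes the earliest breakdown, which need not be the typical one. Theorem 3 holds at any kick strength, but it takes $S\to\infty$ before $n\to\infty$. It does not decide whether a single packet near the trap center localizes at very long times.

Within these limits, the different roles of the trap on the two time scales are now proved in a single model. An arbitrarily weak trap restores classical diffusion in a wide cloud. It does not prevent an order-one loss of correspondence at the Ehrenfest time, for which the optimal constant in (1) is $\gamma=5/6$.

---

[1] G. P. Berman and G. M. Zaslavsky, Physica A **91**, 450 (1978); W. H. Zurek and J. P. Paz, Phys. Rev. Lett. **72**, 2508 (1994).

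[2] Z. P. Karkuszewski, J. Zakrzewski and W. H. Zurek, arXiv:nlin/0012048.

[3] M. Combescure and D. Robert, Asymptot. Anal. **14**, 377 (1997); G. A. Hagedorn and A. Joye, Ann. Henri Poincaré **1**, 837 (2000).

[4] R. Schubert, R. O. Vallejos and F. Toscano, arXiv:1112.4056; R. Taboada, arXiv:2602.22834.

[5] A. Bouzouina and D. Robert, Duke Math. J. **111**, 223 (2002).

[6] P. G. Silvestrov and C. W. J. Beenakker, arXiv:nlin/0111042; see also the comment by S. Tomsovic and E. J. Heller, arXiv:nlin/0205065.

[7] F. Bonechi and S. De Bièvre, Commun. Math. Phys. **211**, 659 (2000).

[8] F. Hernández, D. Ranard and C. J. Riedel, arXiv:2512.17623.

[9] S. Fishman, D. R. Grempel and R. E. Prange, Phys. Rev. Lett. **49**, 509 (1982).

[10] J. Bourgain, Acta Math. **188**, 41 (2002).

[11] Y. Shi and L. Wen, arXiv:2611.18320.

[12] M. Frasca, arXiv:chao-dyn/9701007; G. A. Kells, J. Twamley and D. M. Heffernan, arXiv:quant-ph/0307213.

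[13] M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge, 1999), Chaps. 7 and 9.

[14] P. Duarte, Ann. Inst. H. Poincaré Anal. Non Linéaire **11**, 359 (1994).

[15] S. E. Newhouse, Publ. Math. IHÉS **50**, 101 (1979).

[16] F. Toscano, R. L. de Matos Filho and L. Davidovich, Phys. Rev. A **71**, 010101 (2005).

[17] F. Hernández, D. Ranard and C. J. Riedel, arXiv:2306.13717 and arXiv:2307.05326.

[18] B. V. Chirikov, Phys. Rep. **52**, 263 (1979).

[19] J. Ringot, P. Szriftgiser, J. C. Garreau and D. Delande, arXiv:physics/0006058.
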